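\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Lt}{\langle\!\langle t\rangle\!\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The Grothendieck--Serre principle beyond torsors]{On the Grothendieck--Serre principle for rationally connected schemes and homogeneous spaces}
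\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grothendieck--Serre conjecture says that a torsor under a reductive group over a regular local ring has a section as soon as it has a rational one. We study the same implication for other smooth schemes. Let $R$ be an excellent regular semi-local domain of dimension two, possibly ramified, and let $X$ be a smooth projective $R$-scheme with separably rationally connected fibres. We prove that if $X$ has a rational section, then it has a section over the semi-local Laurent series ring of $R$. It follows that $X(R)\neq\emptyset$ when $R$ is large, for example when $R$ is a semi-local ring of an affinoid algebra. Over large regular rings of any dimension we prove the implication for rationally connected schemes that come from a regular base of dimension at most two and, in equal characteristic zero, for all homogeneous spaces with reductive, possibly disconnected, stabilizers.
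\end{abstract}

\maketitle

\section{Main results}\label{sec:main}
The history of the problems discussed here can be found in the survey \cite{Ces}. Let $R$ be a regular semi-local domain with fraction field $K$. We say that a smooth $R$-scheme $X$ satisfies the \emph{Grothendieck--Serre principle} if
\[
X(K)\neq\emptyset\ \Longrightarrow\ X(R)\neq\emptyset .
\]
The conjecture of Grothendieck and Serre asserts this for principal bundles under reductive $R$-group schemes. It is proved in \cite{FP} and \cite{Pan20} when $R$ contains a field. In mixed characteristic, Guo and Panin \cite{GP} treated constant groups on smooth projective schemes over a DVR, \v{C}esnavi\v{c}ius and Fedorov \cite{CF} treated totally isotropic groups over unramified rings, and Liu \cite{Liu} settled the unramified case. For quasi-split groups in dimension two, see \cite{Guo}.

Colliot-Th\'el\`ene \cite{CT} asked for the same principle for smooth quadrics, and it is expected for all projective homogeneous schemes. For quadrics with $2$ invertible it is now a theorem \cite{Pan09}, \cite{PGT}, \cite{Tur}, and many exceptional projective homogeneous schemes are treated in \cite{PP}. All these schemes are homogeneous. The projective ones have no moduli and become rational once they have a point. Our aim is to prove the principle for rationally connected schemes, which in general have none of these properties, and for homogeneous spaces with non-trivial stabilizers. We do so over the following class of rings, modelled on Pop's large fields \cite{Pop96}.

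\begin{defn}\label{def:large}
Let $M$ be a smooth scheme over a base $S$ with a section $m$. Write $M^0$ for the union of the connected components of the fibres that meet $m$. It is open in $M$ by \cite[IV, 15.6.5]{EGA}. Call an open subscheme $M'\subset M$ \emph{wide} if $M'\cap M^0\to S$ is surjective. A semi-local domain $R$ is \emph{large} if, for every smooth affine $R$-scheme with a section, every wide open subscheme has an $R$-point.
\end{defn}

Smooth maps are open, so over a semi-local ring wideness can be checked on the closed fibres. Recall that a morphism $\gamma$ from $\PP^1$ to a smooth variety with tangent bundle $T$ is \emph{very free} if $H^1(\PP^1,\gamma^*T(-2))=0$. A smooth projective geometrically connected variety is \emph{separably rationally connected} if it carries a very free curve over an algebraic closure.

\begin{thm}\label{thm:main}
Let $R$ be a large regular semi-local domain with fraction field $K$, and let $X$ be a smooth $R$-scheme with $X(K)\neq\emptyset$. Then $X(R)\neq\emptyset$ in each of the following cases.
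\begin{itemize}
\item[(a)] The closed fibres of $X$ are separably rationally connected, and $X=X_0\otimes_\Lambda R$, where $\Lambda$ is an excellent regular domain of dimension at most $2$, $\Lambda\to R$ is a regular homomorphism, and $X_0$ is smooth and projective over $\Lambda$. The case $\Lambda=R$ is allowed.
\item[(b)] The ring $R$ contains $\QQ$, the scheme $X$ is affine and carries an action of a reductive $R$-group scheme $\bG$, and \'etale locally on $\Spec R$ there is an equivariant isomorphism $X\cong\bG/\bH$, where the closed subgroup scheme $\bH$ is an extension of a finite \'etale group scheme by a reductive one.
\end{itemize}
\end{thm}

The next result is the version for rings of a theorem of Pop \cite{Pop10}. The rings it provides are in general not henselian.

\begin{prop}\label{prop:large}
Let $(A,I)$ be a henselian pair with $A$ a domain, and let $\fp_1,\dots,\fp_l$ be primes of $A$ that do not contain $I$. Then the semi-localization of $A$ at $\fp_1,\dots,\fp_l$ is large.
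\end{prop}

This applies to every semi-localization of an affinoid domain over a non-trivially valued complete field: take for $A$ a ring of definition and for $I$ the ideal of a pseudo-uniformizer. It also applies to semi-localizations of a complete Noetherian local domain at non-maximal primes. The rings of both kinds are excellent.

\begin{cor}\label{cor:concrete}
Let $R$ be a regular semi-local domain of one of these two kinds.
\begin{itemize}
\item[(i)] If $\dim R\le 2$, every smooth projective $R$-scheme with separably rationally connected fibres and a $K$-point has an $R$-point. In particular, if also $R\supset\QQ$, a form of degree $d$ in more than $d$ variables that defines a smooth projective $R$-hypersurface and has a non-trivial zero over $K$ has a unimodular zero over $R$.
\item[(ii)] Suppose $R\supset\QQ$, and let $\bH\subset\bG$ be $R$-group schemes as in Theorem \ref{thm:main}(b). If a principal $\bG$-bundle over $R$ has a reduction to $\bH$ over $K$, then it has one over $R$. In particular, an Azumaya $R$-algebra that over $K$ is a tensor product of algebras of degrees $n_1,\dots,n_r$ is such a product over $R$.
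\end{itemize}
\end{cor}

Part (a) of Theorem \ref{thm:main} is derived from the following result. It is the core of the paper, and it needs no largeness. For a Noetherian semi-local ring $R$ with maximal ideals $\fm_i$, put $\fq_i=\fm_iR[[t]]$ and let $R\Lt$ be the semi-localization of $R[[t]]$ at the $\fq_i$.

\begin{thm}\label{thm:laurent}
Let $R$ be an excellent regular semi-local domain of dimension at most $2$, and let $X$ be a smooth projective $R$-scheme whose closed fibres are separably rationally connected. If $X(K)\neq\emptyset$, then $X(R\Lt)\neq\emptyset$.
\end{thm}

To prove it we resolve a rational section by blow-ups of points and then move the centres away from the closed points. The obstruction to deforming the section lies in a coherent $H^1$. As in Graber--Harris--Starr \cite{GHS} and Koll\'ar \cite{Kol04}, we kill it by attaching very free curves, here along a divisor. For a recent use of such combs in questions of local triviality, see \cite{BS}.

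The difficulty is that $R$ is not henselian. A divisor that carries a good family of curves near one point of the closed fibre meets that fibre at other points as well, and there the family may degenerate arbitrarily. We do not control these degenerations. We replace the attached curves by a meromorphic deformation of the identity map of $X$, which can be composed with any local deformation of the section.

\begin{prop}\label{prop:bubble}
Let $R$ be an excellent domain, $X$ an integral smooth projective $R$-scheme, and $U=\Spec B$ an affine open subscheme of $X$. Let $\delta_1,\dots,\delta_m,g\in B$ be non-zero, and put $\delta=\prod_j\delta_j$. Suppose that the divisors $\Delta_j=\Spec B_g/(\delta_j)$ are pairwise disjoint. Let $\gamma_j\colon\Delta_j\times\PP^1\to X$ be $R$-morphisms that are fibrewise very free and restrict to the inclusion on $\Delta_j\times\{0\}$. Put $s=(s_1,\dots,s_m)$.

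Then there are an integer $N\ge0$, a series $b\in B[[s]]$ whose constant term is a positive power of $\delta$, and an $R$-algebra homomorphism $\Phi\colon B\to B[[s]][1/b]$ with the following properties.
\begin{itemize}
\item[(i)] In $B_\delta[[s]]$ one has $\Phi(\xi)\equiv\xi+\sum_js_j\partial_j(\xi)$ modulo $(s)^2$, for some $R$-derivations $\partial_j\colon B\to B_\delta$.
\item[(ii)] The vector field $\delta_j\partial_j$ is regular near $\Delta_j$, and its restriction to $\Delta_j$ is $g^N\gamma_j'(0)$.
\end{itemize}
\end{prop}

\begin{rem}
Two limitations should be stated. Theorem \ref{thm:main} does not cover the local rings of algebraic varieties, and we do not know whether its largeness hypothesis can be dropped. We also do not prove Theorem \ref{thm:laurent} in dimension greater than two. In particular, this paper does not settle the Grothendieck--Serre conjecture for ramified rings.
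\end{rem}

Section \ref{sec:lemma} contains a rescaling lemma and the proof of Proposition \ref{prop:large}. Proposition \ref{prop:bubble} is proved in Section \ref{sec:bubble}, and Theorem \ref{thm:laurent} in Section \ref{sec:laurent}. Theorem \ref{thm:main} and Corollary \ref{cor:concrete} are deduced in Section \ref{sec:final}. We use two standard approximation results.
\begin{itemize}
\item[(P)] A regular homomorphism of Noetherian rings is a filtered colimit of smooth ones (Popescu, \cite[Tag 07GC]{SP}).
\item[(A)] Let $(H,I)$ be the henselization of a pair whose ring is excellent, and let $\widehat H$ be its $I$-adic completion. Every solution in $\widehat H$ of a finite system of polynomial equations over $H$ is congruent modulo $I$ to a solution in $H$ \cite[Tag 0AH5]{SP}.
\end{itemize}

\section{A rescaling lemma}\label{sec:lemma}
The lemma below is a form of Eisenstein's theorem on algebraic power series. Dilations of this kind are used for bundles by Quillen \cite{Qui} and Liu \cite{Liu}.

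\begin{lem}\label{lem:scale}
Let $A$ be a domain, $0\neq g\in A$, and $s=(s_1,\dots,s_n)$. Let $C$ be an \'etale $A_g[s]$-algebra and $\epsilon\colon C\to A_g$ an $A_g$-algebra homomorphism with $\epsilon(s)=0$. Let $\varphi_1,\dots,\varphi_r\in C$ satisfy $\epsilon(\varphi_i)\in A$. Then there is an integer $N\geq 0$ with the following property. For every henselian pair $(A',I)$ with $A'$ an $A$-algebra, and every $n$-tuple $\sigma$ of elements of $I$, there is an $A_g$-algebra homomorphism $\lambda\colon C\to A'_g$ such that $\lambda(s)=g^N\sigma$, $\lambda\equiv\epsilon$ modulo $IA'_g$, and all $\lambda(\varphi_i)$ lie in the image of $A'$.
\end{lem}

\begin{proof}
Write $C=A_g[s,z_1,\dots,z_k]/(f_1,\dots,f_k)$ with $\det(\partial f/\partial z)$ invertible in $C$. Translate $z$ so that $\epsilon(z)=0$, and multiply $f$ by the inverse of its Jacobian matrix at the origin. Then $f=z-Q$, where the components of $Q$ lie in $(s)+(z)^2$. Represent the $\varphi_i$ by polynomials in $s$ and $z$. Choose $e$ such that $g^eQ$ and the $g^e\varphi_i$ have coefficients in $A$, and put $N=2e$. Then
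\[
Q(g^{2e}s',g^ez')=g^eQ'(s',z'),
\]
where the components of $Q'$ lie in the ideal $(s')+(z')^2$ of $A[s',z']$. Moreover $\varphi_i(g^{2e}s',g^ez')\in A[s',z']$, because the constant term is $\epsilon(\varphi_i)$.

Modulo $I$, the system $z'=Q'(\sigma,z')$ has the solution $z'=0$, and its Jacobian matrix there is the identity. So it has a solution $\zeta$ with entries in $I$. Put $\lambda(s)=g^{2e}\sigma$ and $\lambda(z)=g^e\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
We may assume that the $\fp_i$ give the maximal ideals of the semi-localization $R$. Let $k_i$ be their residue fields. Let $M$ be a smooth affine $R$-scheme with a section $m$, and let $M'\subset M$ be wide.

The conormal module of $m$ is free, so there is a map $M\to\mathbb A^n_R$ that sends $m$ to the origin and is \'etale along $m$. After shrinking $M$ around $m$, this map is \'etale and the closed fibres of $M$ are connected, hence irreducible. The complement of $M'$ in $M_{k_i}$ then has dimension less than $n$. So its image lies in the zero set of a non-zero polynomial $P_i\in k_i[s]$.

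The scheme $M$, its section and the \'etale map descend to $A_g$ for some $g\notin\bigcup\fp_i$. By Lemma \ref{lem:scale} with $A'=A$, there is an $N$ such that $M$ has an $R$-point above $g^N\sigma$ for every tuple $\sigma$ in $I$. Choose $c\in I$ outside all the $\fp_i$. The elements $1-c^a$, $a\ge1$, are units of $A$, so the powers of $c$ are distinct in each $k_i$. Hence only $O(L^{n-1})$ of the tuples $(a_1,\dots,a_n)\in\{1,\dots,L\}^n$ satisfy $P_i(g^Nc^{a_1},\dots,g^Nc^{a_n})=0$ for some $i$. Any other tuple gives an $R$-point of $M$ whose closed points lie in $M'$. This is an $R$-point of $M'$.
\end{proof}

\section{Proof of Proposition \ref{prop:bubble}}\label{sec:bubble}
Write $T=T_{X/R}$ and $U_g=\Spec B_g$. Let $[u_j:w_j]$ be coordinates on the $j$-th factor of $(\PP^1)^m$, and put $z_j=u_j/w_j$. Consider the closed subscheme
\[
P=\{\delta_ju_j=s_jw_j,\ 1\le j\le m\}\subset\Spec B_g[s]\times(\PP^1)^m .
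\]
The $\Delta_j$ are disjoint. So the subscheme $P_0=\{s=0\}$ of $P$ is obtained by gluing to $U_g$ each of the schemes $\Delta_j\times\PP^1$ along $\Delta_j\times\{0\}$. The inclusion of $U_g$ and the maps $\gamma_j$ therefore define an $R$-morphism $\psi_0\colon P_0\to X$. There is an exact sequence
\[
0\to\bigoplus_j\gamma_j^*T(-1)\to\psi_0^*T\to T|_{U_g}\to0 .
\]
Since $U_g$ and the $\Delta_j$ are affine and the $\gamma_j$ are very free, it gives $H^1(P_0,\psi_0^*T)=0$.

The fibres of $P_0\to U_g$ have dimension at most one, so $H^1(P_0,-)$ is right exact on coherent sheaves. Each sheaf $(s)^n\cO_P/(s)^{n+1}\cO_P$ is a quotient of a free $\cO_{P_0}$-module. Hence all obstructions to extending $\psi_0$ to the infinitesimal neighbourhoods of $P_0$ vanish. By \cite[III, 5.4.1]{EGA}, the map $\psi_0$ extends to the base change of $P$ to $B_g[[s]]$.

Let $H\subset B_g[[s]]$ be the henselization of $B_g[s]$ along $(s)$. The extension just found is defined over a finitely generated $H$-subalgebra of $B_g[[s]]$. By (A) there is an $R$-morphism
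\[
\psi\colon P_H\to X,\qquad\psi|_{P_0}=\psi_0 .
\]

After inverting $\delta$, the projection $P_H\to\Spec H$ is an isomorphism. So $\psi$ gives a morphism $\Spec H_\delta\to X$, whose restriction to $\{s=0\}$ is the inclusion of $\Spec B_{g\delta}$. The preimage of $X\setminus U$ is closed and disjoint from $\{s=0\}$. It is thus contained in the zero set of an element of $1+(s)H_\delta$. Multiplying that element by a high power $\delta^e$, we obtain $b_0\in\delta H$ with constant term $\delta^e$ and an $R$-algebra homomorphism
\[
\Phi_0\colon B\to H[1/b_0],\qquad\Phi_0(\xi)\equiv\xi\pmod{(s)} .
\]

Let $\xi_1,\dots,\xi_k$ generate the $R$-algebra $B$, and write $\Phi_0(\xi_i)=a_i/b_0^r$ with $a_i\in H$. The constant term of $a_i$ is $\xi_i\delta^{er}$, which lies in $B$. The elements $b_0,a_1,\dots,a_k$ come from one \'etale neighbourhood $C$ of $\{s=0\}$ in $\Spec B_g[s]$. Apply Lemma \ref{lem:scale} with $A=B$, $A'=B[[s]]$ and $\sigma=s$. By uniqueness of lifts for \'etale maps, $\lambda$ is the power series expansion followed by the substitution $s\mapsto g^Ns$. So this substitution takes $b_0$ and all $a_i$ into $B[[s]]$. Let $b$ and $\Phi$ be the results of applying it to $b_0$ and $\Phi_0$. Then $\Phi$ takes values in $B[[s]][1/b]$. It is a homomorphism congruent to the identity modulo $(s)$, and (i) follows.

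To prove (ii), fix $j$ and let $B'$ be obtained from $B_g$ by inverting the $\delta_i$ with $i\neq j$. The scheme $\Spec B'[z_j]/(z_j^2)$ maps to $P$ by $s_j=\delta_jz_j$ and $s_i=z_i=0$ for $i\ne j$. The ideal $(s)$ is nilpotent on it, so the map lifts canonically to $P_H$. Its composite with $\psi$ has the form $\xi\mapsto\xi+z_j\eta_j(\xi)$ for a vector field $\eta_j$ on $\Spec B'$. On the locus $\delta_j=0$ we have $s=0$, so $\psi$ agrees with $\gamma_j$ there. Hence $\eta_j|_{\Delta_j}=\gamma_j'(0)$. Where $\delta_j$ is invertible we have $z_j=s_j/\delta_j$. Taking the substitution into account, we get $\partial_j=g^N\eta_j/\delta_j$. The proposition is proved.\qed

\section{Proof of Theorem \ref{thm:laurent}}\label{sec:laurent}
By elimination of indeterminacy on regular surfaces \cite[Tag 0C5H]{SP}, the given $K$-point extends to an $R$-morphism $Y\to X$, where $Y\to\Spec R$ is a composite of blow-ups at closed points of codimension two. Embed $Y$ in a projective space over $R$ and replace $X$ by its product with that space. This affects neither the hypotheses nor the conclusion. Thus $Y$ is now a closed subscheme of the integral scheme $X$.

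Put $T=T_{X/R}|_Y$. Let $J$ be the Jacobson radical of $R$ and $F=V(J\cO_Y)$ the closed fibre of $Y$. Its irreducible components are points and projective lines over fields. We begin by moving the centres of the blow-ups.

\begin{lem}\label{lem:move}
There is a regular integral scheme $\cY$, projective over $R[[t]]$, whose fibre $\{t=0\}$ is $Y$ and such that $\cY\to\Spec R[[t]]$ is an isomorphism over an open subset containing all the $\fq_i$.
\end{lem}

\begin{proof}
We use induction on the number of blow-ups, starting with $\Spec R[[t]]$. Suppose $\cY'$ has been constructed for $Y'$, and let $y\in Y'$ be the next centre. It lies above one $\fm_i$. Choose a regular system of parameters $t,u,v$ of $\cO_{\cY',y}$. The primes $(u,v)$ and $(u-t,v)$ of this ring are different. So we may assume that $(u,v)$ is not the unique point of $\cY'$ above $\fq_i$.

Let $C$ be the closure of the point $(u,v)$. It is integral and proper over the $t$-adically complete ring $R[[t]]$. By the theorem on formal functions, $C\cap Y'$ is connected. Since $y$ is isolated in $C\cap Y'$, it is the only point there. Every closed point of $C$ lies in $Y'$, so $C=\Spec\cO_{\cY',y}/(u,v)$. Thus $C$ is a regular curve with no point above any of the $\fq_i$. Let $\cY$ be the blow-up of $\cY'$ along $C$. The sequence $t,u,v$ is regular, so the fibre $\{t=0\}$ of $\cY$ is the blow-up of $Y'$ at $y$.
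\end{proof}

Fix such a $\cY$. By properness, the point of $\cY$ above $\fq_i$ specializes to a closed point $y_i\in Y$. Choose a finite set $\Sigma$ of closed points of $Y$ that contains the $y_i$ and meets every irreducible component of $F$.

Let $\cT\subset\Hom_R(\PP^1,X)$ be the open subscheme of very free curves. The vanishing of $H^1(\gamma^*T_{X/R}(-2))$ shows that $\gamma\mapsto(\gamma(0),\gamma'(0))$ is a smooth morphism from $\cT$ to the total space of $T_{X/R}$. We view $\cT$ as a smooth $X$-scheme through $\gamma\mapsto\gamma(0)$. Every geometric point of a smooth projective separably rationally connected variety lies on a very free curve \cite[IV.3.9]{Kol96}. Hence the image of $\cT\to X$ contains the closed fibres of $X$.

The next lemma adapts the vanishing argument of \cite{GHS}.

\begin{lem}\label{lem:teeth}
There are distinct closed points $p_1,\dots,p_m\in F\setminus\Sigma$, each lying on a single component $E_j$ of $F$, which is a projective line, and points $\gamma_j\in\cT(k(p_j))$ above them, with the following property. Let $\cN$ be a coherent sheaf on $Y$ with $T\subset\cN\subset T\otimes K$ that equals $T$ at the generic points of $F$. Suppose that each stalk $\cN_{p_j}$ contains an element $\eta/d$, where $\eta\in T_{p_j}$ takes at $p_j$ a value that is a non-zero multiple of $\gamma_j'(0)$, and $d\in\cO_{Y,p_j}$ restricts to a uniformizer of $E_j$. Then $H^1(Y,\cN)=0$.
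\end{lem}

\begin{proof}
We first show that a non-empty smooth scheme $V$ over the affine line $\Spec\kappa[u]$, with $\kappa$ a field, has a $k(p)$-point above some closed point $p$. The generic fibre of $V$ has a point over a finite separable extension of $\kappa(u)$. So there are a non-constant monic $P\in\kappa[u][z]$, a non-zero $Q\in\kappa[u]$ and a morphism $\Spec\kappa[u,1/Q][z]/(P)\to V$ over the line. It suffices to find a prime not dividing $Q$ modulo which $P$ has a root. This is clear if $P(0)=0$. Otherwise $P(P(0)Qu^n)/P(0)$ is congruent to $1$ modulo $Q$ and is non-constant for large $n$, and any of its prime factors will do.

The sheaf $\cO_F$ has a finite filtration whose graded pieces are skyscraper sheaves or line bundles $\cO_E(a)$ on one-dimensional components $E$ of $F$. Choose $a_0$ with $a\ge-a_0$ for all these pieces. For each such $E$ we enlarge $T|_E$ to a vector bundle $T_E\subset T\otimes k(E)$ with
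\begin{equation}\label{eq:van}
H^1(E,T_E(-a_0))=0 .
\end{equation}

Start with $T_E=T|_E$. If \eqref{eq:van} fails, Serre duality gives a non-zero map $\varphi\colon T_E(-a_0)\to\omega_E$. Let $E^\circ$ be a non-empty open subset of an affine line in $E$ that avoids $\Sigma$, the other components of $F$ and the points already chosen. The condition $\varphi(\gamma'(0))\neq0$ defines an open subscheme of $\cT\times_XE^\circ$. It is non-empty, because the vectors $\gamma'(0)$ fill a non-empty open subset of each tangent space. By the first paragraph it has a $k(p)$-point $\gamma$ above a closed point $p\in E^\circ$. Enlarge $T_E$ at $p$ by adjoining the quotient of a lift of $\gamma'(0)$ by a uniformizer. The map $\varphi$ does not extend to the new bundle, so the dimension of the group in \eqref{eq:van} drops. After finitely many steps \eqref{eq:van} holds. Let $(p_j,\gamma_j)$ be all the pairs chosen, on all components.

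Now let $\cN$ be as in the statement. The quotient of $\cN|_E$ by its torsion is a subsheaf of $T\otimes k(E)$ that contains $T_E$ with finite colength. By \eqref{eq:van} we get $H^1(E,\cN|_E(a))=0$ for $a\ge-a_0$. The fibres of $Y\to\Spec R$ have dimension at most one, so $H^1(Y,-)$ is right exact on coherent sheaves. The filtration of $\cO_F$ now gives
\[
H^1(Y,\cN)\otimes_RR/J=H^1(Y,\cN\otimes\cO_F)=0,
\]
and Nakayama's lemma finishes the proof.
\end{proof}

Next we spread the curves $\gamma_j$ along divisors of $X$. The use of a standard \'etale presentation goes back to Lindel \cite{Lin}.

\begin{lem}\label{lem:div}
For each $j$ there is an effective Cartier divisor $\overline\Delta_j$ on $X$ such that
\begin{itemize}
\item[(i)] it contains $p_j$, and its local equation there restricts to a uniformizer of $E_j$;
\item[(ii)] it is disjoint from $\Sigma_j=\Sigma\cup\{p_i:i\neq j\}$;
\item[(iii)] $\gamma_j$ extends to a section of $\cT\to X$ over an open neighbourhood of $p_j$ in $\overline\Delta_j$.
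\end{itemize}
\end{lem}

\begin{proof}
Let $\cO$ be the semi-local ring of $X$ at $\Sigma_j\cup\{p_j\}$, and let $\fm$ be the maximal ideal of $p_j$. Choose $d\in\fm$ that restricts to a uniformizer of $E_j$. By smoothness, $\gamma_j$ extends to a section of $\cT$ over an \'etale neighbourhood of $p_j$ with the same residue field. The local ring $\cO'$ of this neighbourhood is the localization of $\cO_\fm[z]/(P)$ at $(\fm,z)$, for a monic $P$ with $P(0)\in\fm\cO_\fm$ and $P'(0)\in\cO_\fm^\times$. After multiplying $z$ by an element of $\cO\setminus\fm$, we may assume that $P\in\cO[z]$.

By the Chinese remainder theorem there are $c_0,c_1\in\cO$ that take the values $0$ and $1$, respectively, at the points of $\Sigma_j$ and satisfy
\[
c_0\equiv1,\qquad P'(0)c_1\equiv d-P(0)\pmod{\fm^2}.
\]
Put $\theta=c_0^{\deg P}P(c_1/c_0)\in\cO$. Then $\theta\equiv d$ modulo $\fm^2$, and $\theta$ takes the value $1$ on $\Sigma_j$. The assignment $z\mapsto c_1/c_0$ defines a local $\cO_\fm$-algebra homomorphism $\cO'\to\cO_\fm/(\theta)$. Since $X$ is regular, the schematic closure $\overline\Delta_j$ of $\{\theta=0\}$ is a Cartier divisor. It has the three properties.
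\end{proof}

Put $D=Y\cap\bigcup_j\overline\Delta_j$. This closed set is disjoint from $\Sigma$. So $D\cap F$ is finite and contains no generic point of $F$. Choose an affine open $U=\Spec B$ of $X$ that contains $D\cap F$ and on which each $\overline\Delta_j$ has an equation $\delta_j$. Every point of $D$ specializes to a point of $D\cap F$. Hence the affine open subset $W=U\cap Y$ of $Y$ contains the whole of $D$, and $W\setminus D$ is the locus in $W$ where $\delta=\prod\delta_j$ is invertible.

By Lemma \ref{lem:div} there is a $g\in B$, vanishing at none of the $p_j$, such that the divisors $\Delta_j=\overline\Delta_j\cap\Spec B_g$ are pairwise disjoint and each $\gamma_j$ extends over $\Delta_j$. Proposition \ref{prop:bubble} provides $b$, $\Phi$ and the derivations $\partial_j$. Let $\cN\subset T\otimes K$ be the coherent sheaf that equals $T$ on $Y\setminus D$ and is generated on $W$ by $T$ and the restrictions of the $\partial_j$. By Proposition \ref{prop:bubble}(ii) and Lemma \ref{lem:teeth},
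\begin{equation}\label{eq:H1}
H^1(Y,\cN)=0 .
\end{equation}

For an open subset $V\subset Y$ write $V_n$ for the corresponding open subscheme of $\{t^{n+1}=0\}\subset\cY$. Suppose we are given an $R$-morphism $x\colon W_n\to U$ that extends the inclusion of $W$, and a tuple $\sigma=(\sigma_1,\dots,\sigma_m)$ in $t\cO(W_n)$. Together they define a homomorphism $B[[s]]\to\cO(W_n)$ with $s\mapsto\sigma$. The image of $b$ is invertible exactly on $(W\setminus D)_n$. Composing with $\Phi$ gives an $R$-morphism
\[
\Phi(x,\sigma)\colon(W\setminus D)_n\to X
\]
that extends the inclusion.

\begin{lem}\label{lem:glue}
There are $R$-morphisms $x_n\colon W_n\to U$ and $x'_n\colon(Y\setminus D)_n\to X$ extending the inclusions, and tuples $\sigma^{(n)}$ in $t\cO(W_n)$, all compatible as $n$ varies, such that $x'_n=\Phi(x_n,\sigma^{(n)})$ on $(W\setminus D)_n$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. Suppose the data are given at level $n-1\ge0$. Put $V^0=W$, and cover $Y\setminus D$ by affine open subsets $V^1,\dots,V^k$. By smoothness we can lift $(x_{n-1},\sigma^{(n-1)})$ to a pair $(x,\sigma)$ on $W_n$. We can also lift $x'_{n-1}$ to morphisms $f_i\colon V^i_n\to X$ for $1\le i\le k$. Put $f_0=\Phi(x,\sigma)$.

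For $i\neq i'$ the set $V^i\cap V^{i'}$ misses $D$, so both $f_i$ and $f_{i'}$ are defined on its $n$-th thickening. They agree modulo $t^n$. As $t$ is a non-zero-divisor on $\cY$, they differ by $t^nc_{ii'}$ for a unique section $c_{ii'}$ of $T$ over $V^i\cap V^{i'}$. These sections form an alternating \v{C}ech cocycle with values in $\cN$. By \eqref{eq:H1} there are $\nu_i\in\cN(V^i)$ such that the morphisms $f_i+t^n\nu_i$ agree on all overlaps.

For $i\ge1$ the section $\nu_i$ lies in $T(V^i)$, so the morphisms $f_i+t^n\nu_i$ glue to a morphism $x'_n$. Since $W$ is affine, we can write
\[
\nu_0=\tau+\sum_jw_j\,\partial_j|_W,\qquad\tau\in T(W),\quad w_j\in\cO(W).
\]
Put $x_n=x+t^n\tau$ and $\sigma^{(n)}_j=\sigma_j+t^nw_j$. We have $\sigma\equiv0$ modulo $t$ and $t^{n+1}=0$. Proposition \ref{prop:bubble}(i) therefore gives $\Phi(x_n,\sigma^{(n)})=f_0+t^n\nu_0$, as required.
\end{proof}

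It remains to algebraize. Put $\Omega=\varprojlim\cO(W_n)$, so that $\Omega/(t^{n+1})=\cO(W_n)$. The pairs $(x_n,\sigma^{(n)})$ define a homomorphism $B[[s]]\to\Omega$. Let $\beta$ be the image of $b$. Composing with $\Phi$, we get a morphism of schemes $\Spec\Omega[1/\beta]\to X$. Let $\Gamma\subset X\otimes_R\Omega$ be the schematic closure of its graph. The reduction of $\Gamma$ modulo $t^{n+1}$ is a closed subscheme of $X\times_RW_n$. By Lemma \ref{lem:glue}, its restriction over
\[
(W\setminus D)_n=\Spec\bigl(\Omega/(t^{n+1})\bigr)[1/\beta]
\]
is the graph of $x'_n$. Gluing it to the graph of $x'_n$ over $(Y\setminus D)_n$, we obtain a compatible system of closed subschemes $Z_n\subset X\times_RY_n$. By Grothendieck's existence theorem \cite[III, 5.1.8]{EGA}, this system comes from a closed subscheme $Z\subset X\times_R\cY$.

The projection $q\colon Z\to\cY$ is proper, and it is an isomorphism over $(Y\setminus D)_n$ for every $n$. The points $y_i$ do not lie in $D$. Hence $q$ is finite over $\cO_{\cY,y_i}$. By Nakayama's lemma and Krull's intersection theorem it is an isomorphism over this ring. So $q$ is an isomorphism over an open subset $\mathcal V\subset\cY$ that contains all the $y_i$, and we get an $R$-morphism $\mathcal V\to X$.

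By Lemma \ref{lem:move}, the morphism $\Spec R\Lt\to\Spec R[[t]]$ lifts to $\cY$. The lift sends the closed points to generizations of the $y_i$, so it factors through $\mathcal V$. Thus $X(R\Lt)\neq\emptyset$. Theorem \ref{thm:laurent} is proved.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:final}
We first restate Theorem \ref{thm:laurent} in terms of schemes of finite type.

\begin{prop}\label{prop:wide}
Let $R$ and $X$ be as in Theorem \ref{thm:laurent}, with $X(K)\neq\emptyset$. Then there are a smooth affine $R$-scheme $M$ with a section, a wide open subscheme $M'\subset M$, and an $R$-morphism $M'\to X$.
\end{prop}

\begin{proof}
The homomorphism $R\to R[[t]]$ is regular because $R$ is excellent. By (P) and Theorem \ref{thm:laurent}, there are a smooth $R$-algebra $C$, a homomorphism $C\to R[[t]]$, and an element $h\in C$ whose image lies outside all the $\fq_i$, such that $X(C_h)\neq\emptyset$. Put $M=\Spec C$ and $M'=\Spec C_h$. Setting $t=0$ gives a section of $M$. For each $i$, the connected scheme $\Spec(R/\fm_i)[[t]]$ maps into the fibre of $M^0$ over $\fm_i$, and its generic point maps into $M'$. So $M'$ is wide.
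\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The given $K$-point is defined over $R_f$ for some $f\neq0$. By (P) there are a smooth $\Lambda$-algebra $C$ that is a domain and a $\Lambda$-algebra homomorphism $C\to R$ such that $X_0$ has a point over the fraction field of $C$. For each maximal ideal $\fm_i$ of $R$, consider the component of a fibre of $\Spec C\to\Spec\Lambda$ that contains the image of $\fm_i$, and let $\eta_i$ be its generic point.

The semi-localization $\Lambda'$ of $C$ at the $\eta_i$ is excellent and regular, of dimension at most $2$. Separable rational connectedness is insensitive to extensions of the ground field, so it holds for the closed fibres of $X_0\otimes_\Lambda\Lambda'$. Apply Proposition \ref{prop:wide} over $\Lambda'$ and spread out. We obtain an element $h\in C$ that vanishes at none of the $\eta_i$, a smooth affine $C_h$-scheme $M$ with a section, an open subscheme $M'\subset M$, and a $\Lambda$-morphism $M'\to X_0$. The image of $M'\cap M^0$ in $\Spec C_h$ is open and contains $\Spec\Lambda'$. So we may choose $h$ such that $M'$ is wide.

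The smooth $R$-scheme $\Spec(C\otimes_\Lambda R)$ has a section given by $C\to R$. By the choice of the $\eta_i$, the locus where $h$ is invertible is wide in it. Since $R$ is large, there is a $\Lambda$-algebra homomorphism $C_h\to R$. The base change of $M'$ along this homomorphism is wide in the base change of $M$. By largeness again it has an $R$-point. The image of this point lies in $X_0(R)=X(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We compare two pull-backs of $X$ near a diagonal, as is done for quadratic spaces and algebras with involution in \cite{OP}. By (P), the pair $(\bG,X)$, with the properties stated in (b), descends to a smooth $\QQ$-algebra $C$ that is a domain. We may also assume that the descended scheme has a $C_f$-point for some $f\neq0$.

Put $S=\Spec(C\otimes_\QQ R)$. Let $(\bG_1,X_1)$ and $(\bG_2,X_2)$ be the pull-backs to $S$ from $C$ and from $R$. The scheme $I$ of group isomorphisms $\bG_1\to\bG_2$ is smooth over $S$, and it is affine over a separated \'etale $S$-scheme \cite[Exp.~XXIV, \S1]{SGA3}. Over $I$, consider the sheaf $M$ of equivariant morphisms $X_1\to X_2$.

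\'Etale locally $X_1\cong\bG_1/\bH$, and then $M$ is the fixed locus $X_2^{\bH}$. The geometric fibres of $\bH$ are linearly reductive, since we are in characteristic zero. So this fixed locus is a smooth closed subscheme of $X_2$ \cite[Prop.~A.8.10]{CGP}. By descent, $M$ is a smooth affine $I$-scheme. In particular $M$ is smooth over $R$, and its quasi-compact open subsets are quasi-affine.

The homomorphism $C\to R$, together with the identity maps of $\bG$ and $X$, defines a section of $M$ over $R$. Replace $M$ by an affine open neighbourhood of this section. The element $f$ is a non-zero-divisor in $C\otimes_\QQ k$ for every field $k\supset\QQ$, and $M$ is flat over $S$. Hence the locus in $M$ where $f$ is invertible is dense in every fibre over $R$, and so it is wide. Since $R$ is large, this locus has an $R$-point. Such a point gives a homomorphism $\varphi\colon C_f\to R$ and an $R$-morphism to $X$ from the pull-back of the descended scheme along $\varphi$. That pull-back has a section, and therefore so does $X$.
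\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:concrete}]
The ring $R$ is large by Proposition \ref{prop:large}. Part (i) is Theorem \ref{thm:main}(a) with $\Lambda=R$. The hypersurfaces mentioned there have smooth Fano fibres, which in characteristic zero are separably rationally connected \cite[Ch.~V]{Kol96}.

For (ii), let $\mathcal G$ be a principal $\bG$-bundle. Its reductions to $\bH$ are the sections of $\mathcal G/\bH$. This is a smooth affine $R$-scheme \cite[\S9]{Alp}. With the action of the reductive group scheme $\operatorname{Aut}(\mathcal G)$, it satisfies the hypotheses of Theorem \ref{thm:main}(b). The assertion about Azumaya algebras is the case $\bH=\prod_i\mathrm{PGL}_{n_i}$ and $\bG=\mathrm{PGL}_{n_1\cdots n_r}$.
\end{proof}

\end{document}
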